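\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ran}{\operatorname{ran}}
\newenvironment{proof}{\medskip\noindent\textit{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{Backflow, Coherence and Irreversibility:\\ How Opposite Time Arrows Must Be Intertwined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wigner's doubling of the state space gives two regimes whose semigroups point in opposite directions of time. Bishop proposed these regimes as abstract models of material and mental systems and suggested that they might be intertwined. I show that they must be intertwined, and by exactly how much, if an arrow of time is to be observable with little error. Let a yes--no observable register the passage from past to future. Let $\beta$ be the largest amount by which its probability can flow backward, and let $\kappa$ be its coherence between the regimes. For every Hamiltonian bounded below, $4\beta^2+\kappa^2\geq1$, and for a free particle every point of the boundary curve is attained. The complete arrows with no backflow are the graphs of an essentially unique unbounded intertwining operator, whose domain is necessarily the Hardy class of time-asymmetric quantum mechanics. This rigidity does not survive an error: arbitrarily small backflow occurs for purely singular continuous spectra, where no nonzero closed intertwiner exists.
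\end{abstract}

\section{Introduction}

In the rigged Hilbert space (RHS) description of resonances, states and observables are assigned to two different Hardy classes, on which time evolution is only a semigroup (Bohm and Gadella 1989). When time reversal is represented in one of Wigner's (1964) doubled forms, a time-reversed regime $r=1$ appears beside the laboratory regime $r=0$ (Bohm 1995; Bohm and Wickramasekara 1997). Bishop (2005) proposed that the two regimes emerge from a neutral unitary domain and represent material and mental systems. He suggested that an intertwining relation might connect their states and observables. He left open whether there is such a relation, what form it takes, and what it has to do with the breaking of time symmetry.

Several later and neighboring results bear on these questions. For a Hamiltonian bounded below, no sharp clock runs monotonically (Unruh and Wald 1989; for a recent discussion see Stoica 2026). Unsharp monotone observables do exist, and they come from bounded maps intertwining the Schr\"odinger evolution with a semigroup on Hardy space (Strauss 2010; Strauss et al.\ 2011). Sharp monotone observables exist when the generator has Lebesgue spectrum on the whole line (Lax and Phillips 1967). Real subspaces invariant under half of a positive-energy group are governed by Borchers' (1992) theorem (Longo and Witten 2011). All of these results concern exact monotonicity or exact invariance. They do not say how the quality of an arrow depends on the relation between two regimes.

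The main result here is the exact law for that dependence,
\begin{equation}\label{main}
4\beta^2+\kappa^2\geq1,
\end{equation}
together with arrows attaining each point of the boundary curve. To my knowledge neither has appeared before. The Unruh--Wald obstruction corresponds to excluding the single point $\beta=\kappa=0$, and the Lax--Phillips arrows sit at $\beta=0$, $\kappa=1$.

After defining the regimes and the quantities $\beta$ and $\kappa$ (section 2), I prove (\ref{main}) and its sharpness (section 3). I then determine all closed intertwining relations between the regimes (section 4) and show that nearly perfect arrows can exist without them (section 5). The consequences for Bishop's interpretation are drawn in section 6.

\section{Two Regimes and Their Arrows}

Let $\cH=\cH^0\oplus\cH^1$ be a separable Hilbert space with a Hamiltonian $H=H_0\oplus H_1$ bounded below. The antiunitary time reversal $R$ commutes with $H$ and exchanges the summands, so $H_0$ and $H_1$ are unitarily equivalent. Write $U_r(t)=e^{-iH_rt}$. In Bishop's scheme time counts up in the first regime and down in the second. I express this by the joint evolution
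\begin{equation}\label{V}
V(t)=U_0(t)\oplus U_1(-t)=e^{-iKt},\qquad K=H_0\oplus(-H_1).
\end{equation}
The operator $\Sigma=1\oplus(-1)$ distinguishes the regimes.

The Hardy spaces $H^2_\pm\subset L^2(\bR)$ consist of boundary values from the upper and lower half-planes. They are orthogonal complements, and a nonzero element of either cannot vanish on a set of positive measure (Garnett 1981). Restricting their Schwartz functions to $\bR_+$ gives the test spaces $\Phi^r_\pm$ of the RHS theory. These are dense, so membership in them cannot be decided by a measurement. To ask whether the arrow of time can be \emph{observed}, one needs an observable.

Let $P$ be an orthogonal projection, read as ``the transition has occurred,'' and put $P^\perp=1-P$. For a unit vector $\phi$ let $p_\phi(t)=\|PV(t)\phi\|^2$. I call $P$ an \emph{arrow} if for at least one $\phi$
\begin{equation}\label{arrow}
\lim_{t\to-\infty}p_\phi(t)=0,\qquad \lim_{t\to+\infty}p_\phi(t)=1,
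\end{equation}
and a \emph{complete arrow} if this holds for every $\phi$. The \emph{backflow} and the \emph{coherence} of $P$ are
\begin{equation}
\beta=\sup_{\|\phi\|=1}\ \sup_{s\leq t}\ \big[p_\phi(s)-p_\phi(t)\big],\qquad
\kappa=\|P-\Sigma P\Sigma\|.
\end{equation}
The word backflow is borrowed from Bracken and Melloy (1994), who bound a different quantity, for position and states of positive momentum. The number $\kappa\in[0,1]$ is the largest change in the probability of $P$ that can be produced by reversing the relative sign of the two regimes. It vanishes exactly when $P$ is a direct sum of one observable for each regime.

For two projections put $\ell(P,Q)=\|Q^\perp P\|$ and $\angle(P,Q)=\arcsin\ell(P,Q)$. These quantities are not symmetric in $P$ and $Q$. The following facts are standard.

\begin{lemma}\label{two}
\begin{itemize}
\item[(a)] $\ell(P,Q)=\max\{0,\sup\sigma(P-Q)\}$, and $\|P-Q\|$ is the larger of $\ell(P,Q)$ and $\ell(Q,P)$. If $\ell(P,Q)<\ell(Q,P)$, then $\ran Q\cap\ker P\neq\{0\}$ and $\|P-Q\|=1$.
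\item[(b)] $\angle(P,Q')\leq\angle(P,Q)+\angle(Q,Q')$.
\item[(c)] Let $P_\xi,Q_\xi$ depend norm-continuously on $\xi$ in a connected space, with $\ell(P_\xi,Q_\xi)<1$ for all $\xi$. If $\|P_\xi-Q_\xi\|<1$ for one $\xi$, then $\|P_\xi-Q_\xi\|=\ell(P_\xi,Q_\xi)$ for all $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
By Halmos (1969), the space is the sum of the four intersections of ranges and kernels and of a generic part on which
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}C^2&CS\\CS&S^2\end{pmatrix},
\]
where $C,S\geq0$ and $C^2+S^2=1$. On the generic part both values of $\ell$ equal $\|S\|$, and $P-Q$ is unitarily equivalent to $S\oplus(-S)$. This gives (a). For nonzero projections, $\angle(P,Q)$ is the supremum of the spherical distances from unit vectors of $\ran P$ to the unit sphere of $\ran Q$. This gives (b), the remaining cases being trivial. In (c), the open set where $\|P_\xi-Q_\xi\|<1$ coincides, by (a), with the closed set where $\|P_\xi-Q_\xi\|=\ell(P_\xi,Q_\xi)$.
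\end{proof}

Applying (a) with $Q=V(t)^*PV(t)$ gives
\begin{equation}\label{leak}
\beta=\sup_{t\geq0}\|P^\perp V(t)P\|.
\end{equation}
Thus $\beta$ measures the failure of $\ran P$ to be invariant under the forward semigroup.

\section{Backflow and Coherence}

The inequality needs less structure than (\ref{V}) provides.

\begin{theorem}\label{ineq}
Let $K$ be self-adjoint, let $V(t)=e^{-iKt}$, and let $\Sigma$ be a self-adjoint unitary commuting with every $V(t)$. Suppose that on each of the two eigenspaces of $\Sigma$ the spectrum of $K$ is a proper subset of $\bR$. If a projection $P$ has $4\beta^2+\kappa^2<1$, then for every unit vector $\phi$ and every $\eta>0$
\begin{equation}\label{abel}
\left|\,2\eta\int_0^\infty e^{-2\eta t}\big[p_\phi(t)-p_\phi(-t)\big]\,dt\,\right|\leq2\beta<1.
\end{equation}
Consequently every arrow satisfies $4\beta^2+\kappa^2\geq1$.
\end{theorem}

The hypothesis holds for (\ref{V}) whenever $H$ is bounded below, whatever its spectral type or multiplicity. The proof begins by deforming $P$ into a projection that respects the regimes.

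\begin{lemma}\label{deform}
Let $\kappa=\sin\theta$ with $0\leq\theta<\pi/2$. There is a norm-continuous path of projections $Q_\lambda$, $0\leq\lambda\leq1$, such that $Q_1=P$, $Q_0$ commutes with $\Sigma$, and $\|P-Q_\lambda\|\leq\sin(\theta/2)$ for all $\lambda$.
\end{lemma}

\begin{proof}
Write $J=2P-1=D+F$, where $D=(J+\Sigma J\Sigma)/2$ commutes with $\Sigma$ and $F=P-\Sigma P\Sigma$ anticommutes with it. Separating the even and odd parts of $J^2=1$ gives $D^2+F^2=1$ and $DF+FD=0$. Hence $D^2$ and $F^2$ commute with both $D$ and $F$, and $D^2\geq\cos^2\theta$. The operators
\[
J_\lambda=(D+\lambda F)(D^2+\lambda^2F^2)^{-1/2}
\]
are therefore self-adjoint unitaries, continuous in norm, with $J_1=J$ and $J_0\Sigma=\Sigma J_0$. Since $(D^2+\lambda F^2)^2\geq D^2(D^2+\lambda^2F^2)$,
\[
\tfrac12(JJ_\lambda+J_\lambda J)=(D^2+\lambda F^2)(D^2+\lambda^2F^2)^{-1/2}\geq|D|\geq\cos\theta .
\]
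With $Q_\lambda=(1+J_\lambda)/2$ we obtain $(P-Q_\lambda)^2=(J-J_\lambda)^2/4\leq(1-\cos\theta)/2$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{ineq}.} For $E\in\bR$ and $\eta>0$ define
\begin{equation}\label{N}
N=\eta\int_0^\infty e^{(iE-\eta)t}V(t)\,dt=\frac{\eta}{\eta+i(K-E)},\qquad B=2N-1 .
\end{equation}
The operator $B$ is unitary, commutes with $\Sigma$, is norm-continuous in $(E,\eta)$, and satisfies $BN^*=N$. By (\ref{leak}),
\[
\ell(P,B^*PB)=\|P^\perp BP\|=2\|P^\perp NP\|\leq2\beta .
\]
The assumption $4\beta^2+\kappa^2<1$ says that $\arcsin(2\beta)+\theta<\pi/2$. Lemmas \ref{two}(b) and \ref{deform} give, for all $\lambda$, $E$ and $\eta$,
\begin{equation}\label{angle}
\angle(Q_\lambda,B^*Q_\lambda B)\leq\frac\theta2+\arcsin(2\beta)+\frac\theta2<\frac\pi2 .
\end{equation}

First take $\lambda=0$. Both $Q_0$ and $B$ preserve the eigenspaces of $\Sigma$, which can therefore be treated separately. On either eigenspace choose $E$ outside the spectrum of $K$. Then $B\to-1$ in norm as $\eta\to0$, so $\|Q_0-B^*Q_0B\|<1$ on that eigenspace for small $\eta$. By (\ref{angle}) and Lemma \ref{two}(c), the same is true for every $(E,\eta)$. It is thus true on the whole space.

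Now fix $(E,\eta)$ and apply Lemma \ref{two}(c) along the path from $\lambda=0$ to $\lambda=1$. The result is the two-sided estimate
\[
\|P-B^*PB\|\leq2\beta .
\]
Taking the expectation in the vector $N^*\phi$ gives
\begin{equation}\label{point}
\big|\,\|PN\phi\|^2-\|PN^*\phi\|^2\big|\leq2\beta\,\|N^*\phi\|^2 .
\end{equation}
By (\ref{N}) and Plancherel's theorem,
\[
\int_\bR\|PN\phi\|^2dE=2\pi\eta^2\int_0^\infty e^{-2\eta t}p_\phi(t)\,dt .
\]
The same formula holds for $N^*$ with $p_\phi(-t)$, and $\int\|N^*\phi\|^2dE=\pi\eta$. Integrating (\ref{point}) over $E$ proves (\ref{abel}). For a state satisfying (\ref{arrow}), the left side of (\ref{abel}) tends to $1$ as $\eta\to0$, so $P$ is not an arrow. \hfill$\square$

\medskip
Other choices of $\Sigma$ give further information. The choice $\Sigma=1$ shows that $\beta\geq1/2$ for every arrow whenever $\sigma(K)\neq\bR$. This covers two regimes running in the \emph{same} direction, and it covers (\ref{V}) when $H\geq0$ has spectrum smaller than $[0,\infty)$. For an arbitrary $K$, including one with an interaction between the regimes, one can take $\Sigma=2\cdot1_{(E_0,\infty)}(K)-1$. An arrow with $\beta<1/2$ thus needs coherence at least $\sqrt{1-4\beta^2}$ across every energy $E_0$.

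For small backflow, even a much weaker asymmetry than (\ref{arrow}) is excluded.

\begin{corollary}
In the setting of Theorem \ref{ineq}, let $4\beta^2+\kappa^2<1$ and $\beta<(\sqrt3-1)/2$. Then $\|P^\perp V(-t)P\|=\|P^\perp V(t)P\|$ for all $t$.
\end{corollary}

\begin{proof}
Suppose equality fails for some $t>0$. Since $\beta<1$, Lemma \ref{two}(a) gives a unit vector $\phi\in\ker P$ with $V(t)\phi\in\ran P$. By (\ref{leak}) and its adjoint, $p_\phi(s)\leq\beta^2$ for $s\leq0$ and $p_\phi(s)\geq1-\beta^2$ for $s\geq t$. Letting $\eta\to0$ in (\ref{abel}) gives $1-2\beta^2\leq2\beta$, contrary to assumption.
\end{proof}

The inequality (\ref{main}) cannot be improved at any point.

\begin{theorem}\label{sharp}
Let $H_0$ and $H_1$ be multiplication by $E$ on $L^2(\bR_+)$. For every $a\in[0,\infty]$ there is a complete arrow $P_a$ with
\begin{equation}
\beta=\tfrac12\tanh\pi a,\qquad\kappa=\frac1{\cosh\pi a}.
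\end{equation}
\end{theorem}

Tensoring with an identity gives the same result for any constant multiplicity. It therefore holds for a free particle, and on the scattering states of any $-\nabla^2+v$ with complete wave operators.

\begin{proof}
\emph{Mellin variables.} Identify $f\in L^2(\bR)$ with the pair $(f(E),f(-E))$, $E>0$, so that $K$ is multiplication by $E$. Let
\[
(M\phi)(x)=(2\pi)^{-1/2}\int_0^\infty\phi(E)\,E^{-1/2+ix}\,dE .
\]
This is the Fourier transform of $e^{u/2}\phi(e^u)$, hence unitary. Apply $M$ to the first component and $-iM$ to the second, and call the results $F_0$ and $F_1$. For real $b$ introduce the orthonormal vectors
\[
e_b(x)=\frac{\big(e^{\pi(x+b)/2},\,e^{-\pi(x+b)/2}\big)}{\sqrt{2\cosh\pi(x+b)}},\qquad
n_b(x)=\frac{\big(-e^{-\pi(x+b)/2},\,e^{\pi(x+b)/2}\big)}{\sqrt{2\cosh\pi(x+b)}} .
\]
Let $\cL_b$ be the space of pairs $(F_0,F_1)$ parallel to $e_b(x)$ for almost every $x$.

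Then $\cL_0=H^2_-$, which is van Winter's (1971) description of the Hardy class. To verify it, use
\[
\int_0^\infty\frac{E^{\nu-1}}{E+c}\,dE=\frac{\pi c^{\nu-1}}{\sin\pi\nu},\qquad\nu=\tfrac12+ix,\quad|\arg c|<\pi .
\]
For $f=(E\mp is)^{-1}$ with $s>0$ this gives $F_1=\pm e^{\mp\pi x}F_0$. These functions span dense subspaces of $H^2_\mp$. Hence $H^2_-\subset\cL_0$ and $H^2_+\subset\cL_0^\perp$, and equality follows. Since $\cL_b=e^{\pi b\Sigma/2}\cL_0$, every $\cL_b$ is invariant under $V(t)$ for $t\geq0$.

\emph{The arrows.} For $a<\infty$, let $P_a$ project onto $e_a(x)$ when $x>0$ and onto $e_{-a}(x)$ when $x<0$. As $a\to\infty$, $P_a$ converges in norm to $P_\infty=1_{x>0}\oplus1_{x<0}$. The coherence is twice the supremum of the off-diagonal entry:
\[
\kappa=\sup_x\frac{1}{\cosh\pi(|x|+a)}=\frac1{\cosh\pi a}.
\]

\emph{Backflow.} By norm continuity it suffices to treat $a<\infty$. Fix $t>0$ and split $P_a^\perp V(t)P_a$ into four blocks, according to the signs of the final and initial variables $x$ and $y$. The two blocks with equal signs vanish, because $\cL_a$ and $\cL_{-a}$ are invariant.

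Away from $x=y$, the operator $V(t)$ has the matrix kernel
\begin{equation}\label{kernel}
\frac1{2\pi}\,\Gamma(iw)\,t^{-iw}\,e^{\pi w\Sigma/2},\qquad w=x-y .
\end{equation}
Indeed, for $\alpha,\epsilon>0$, multiplication by $E^\alpha e^{-(\epsilon\pm it)E}$ has the kernel
\[
(2\pi)^{-1}\,\Gamma(\alpha+iw)\,(\epsilon\pm it)^{-\alpha-iw}.
\]
As $\alpha\to0$ and then $\epsilon\to0$, the operators converge strongly and the kernels converge locally uniformly on $w\neq0$. So (\ref{kernel}) gives the matrix elements between functions with disjoint compact supports, and these determine the other two blocks.

For $x<0<y$, direct multiplication gives
\[
n_{-a}(x)\cdot e^{\pi(x-y)\Sigma/2}e_a(y)=\frac{-\sinh\pi a}{\sqrt{\cosh\pi(|x|+a)\,\cosh\pi(|y|+a)}} .
\]
For $y<0<x$ the corresponding expression has the opposite sign. Both have modulus at most $\tanh\pi a$. Also $|\Gamma(iw)|^2=\pi/(w\sinh\pi w)\leq w^{-2}$. The kernel of each block is therefore bounded in modulus by
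\[
\frac{\tanh\pi a}{2\pi(|x|+|y|)} .
\]
By Hilbert's inequality, the kernel $1/(x+y)$ has norm $\pi$ on $L^2(\bR_+)$. The two blocks have orthogonal initial spaces and orthogonal ranges, so $\beta\leq\frac12\tanh\pi a$.

\emph{Completeness.} Let $\phi\in C_c^\infty(0,\infty)$. Then $MU_0(t)\phi(x)$ is an integral over a compact set of $u$ with phase $xu-te^u$. For fixed $X$, for $x\leq X$ and for large $t$, the derivative of the phase has modulus at least $c(t+|x|)$, and its second derivative is $O(t)$. One integration by parts bounds the integral by $C/(t+|x|)$. So all the mass moves to $x=+\infty$ as $t\to+\infty$. In the same way it moves to $x=-\infty$ as $t\to-\infty$. The second regime moves in the opposite direction.

Now $P_a(x)$ tends to the projection on the first regime as $x\to+\infty$, and to the projection on the second as $x\to-\infty$. Hence (\ref{arrow}) holds on a dense set of states, and so for all states. Finally, Theorem \ref{ineq} turns the upper bound on $\beta$ into an equality.
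\end{proof}

Both ends of this family are familiar objects. The blocks of $P_\infty$ are spectral projections of the dilation generator, used in scattering theory by Mourre (1979) and Perry (1980). The compression of $P_0^\perp$ to the first regime is the Lyapunov operator that Strauss et al.\ (2011) diagonalized by the Mellin transform.

\section{Intertwined States and Observables}

In this section $H\geq0$ and $\ker H=\{0\}$, as on the scattering states of the RHS theory. An \emph{intertwiner} is a closed, densely defined linear operator $T$ from $\cH^0$ to $\cH^1$ such that
\begin{equation}\label{int}
U_0(t)D(T)\subset D(T),\qquad TU_0(t)\phi=U_1(-t)T\phi
\end{equation}
for all $t\geq0$ and $\phi\in D(T)$. Closedness is a natural demand. An operator on states is closable exactly when its adjoint, which carries the relation over to observables, is densely defined.

I call $T$ a \emph{Hardy intertwiner} if there are a Hilbert space $\cN\neq\{0\}$ and unitary identifications of $\cH^0$ and $\cH^1$ with $L^2(\bR_+;\cN)$, under which $H_0$ and $H_1$ become multiplication by $E$ and
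\begin{equation}\label{hardy}
\operatorname{graph}T=\big\{\big(f(E),f(-E)\big)_{E>0}:\ f\in H^2_-(\cN)\big\}.
\end{equation}
No nonzero element of $H^2_-(\cN)$, or of its complement $H^2_+(\cN)$, vanishes on a half-line. So the right side really is the graph of an injective intertwiner with dense range.

\begin{theorem}\label{class}
\begin{itemize}
\item[(a)] The complete arrows with $\beta=0$ are exactly the projections onto the graphs of Hardy intertwiners. They exist if and only if $H_0$ has Lebesgue spectrum of constant multiplicity on $(0,\infty)$.
\item[(b)] Every nonzero intertwiner is the direct sum of a Hardy intertwiner and a possibly absent zero operator, along subspaces reducing $H_0$ and $H_1$. One exists if and only if $H_0$ has a part equivalent to multiplication by $E$ on $L^2(\bR_+)$.
\item[(c)] Every nonzero intertwiner is unbounded, and its domain is not invariant under $U_0(-t)$ for any $t>0$. Any two Hardy intertwiners satisfy $T'=Y_1TY_0^*$ with unitaries $Y_r$ commuting with $H_r$.
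\end{itemize}
\end{theorem}

The proof uses the representation theorem of Lax and Phillips (1967, ch.\ II). Suppose a closed subspace $\cG\neq\{0\}$ satisfies $V(t)\cG\subset\cG$ for $t\geq0$, that $\bigcap_tV(t)\cG=\{0\}$, and that $\bigcup_tV(t)\cG$ is dense. Then the space can be identified with some $L^2(\bR;\cN)$ so that $V(t)$ is translation by $t$ and $\cG=L^2(\bR_+;\cN)$. After a Fourier transform, $K$ is multiplication by $E$ and $\cG=H^2_-(\cN)$.

\begin{proof}
Let $\cG$ be any closed subspace invariant under $V(t)$ for $t\geq0$. The space $\cG_u=\bigcap_tV(t)\cG$ reduces $V$. Put $\cG_s=\cG\ominus\cG_u$, and let $\cH_s$ be the closure of $\bigcup_tV(t)\cG_s$. Then $\cH_s$ reduces $V$ and is orthogonal to $\cG_u$. If $\cG_s\neq\{0\}$, the representation theorem applies to $\cG_s$ inside $\cH_s$.

Because $H$ is positive and injective, $\Sigma=\operatorname{sign}K$. Every reducing subspace therefore splits along the two regimes, and in $\cH_s$ the regimes are the parts $E>0$ and $E<0$. Thus $\cG_s$ has the form (\ref{hardy}) inside $\cH_s$.

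(a) By (\ref{leak}), $\beta=0$ means that $\cG=\ran P$ is invariant. Unit vectors in $\cG_u$ have $p_\phi\equiv1$, and those orthogonal to $\cG_u\oplus\cH_s$ have $p_\phi\equiv0$. Completeness therefore forces $\cH_s=\cH$. Conversely, the half-line projection in the translation representation is a complete arrow with $\beta=0$. The spectral condition is necessary by the definition of a Hardy intertwiner. It is sufficient because $H_1$ is equivalent to $H_0$.

(b) Condition (\ref{int}) says that $\cG=\operatorname{graph}T$ is invariant. If $(\phi,T\phi)\in\cG_u$, then $(0,T\phi)\in\cG_u$, and so $T\phi=0$. Hence $\cG_u\subset\cH^0$ and $T$ vanishes on it. Density of $D(T)$ gives $\cH^0=\cG_u\oplus(\cH_s\cap\cH^0)$, which is the asserted decomposition. The existence criterion follows as in (a).

(c) If $U_0(-t)D(T)\subset D(T)$ for some $t>0$, then (\ref{int}) gives $V(t)\cG=\cG$. So $\cG=\cG_u$ and $T=0$. This applies in particular to a bounded $T$, whose domain is all of $\cH^0$. Finally, $\dim\cN$ is the spectral multiplicity of $H_0$, so any two choices of the identifications in (\ref{hardy}) differ by unitaries commuting with $H_r$.
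\end{proof}

Theorem \ref{class} adapts classical tools to Bishop's question. Its closest relative is the classification of standard pairs by the one-particle Borchers theorem (Longo and Witten 2011), which corresponds to the case where $R^{-1}T$ is an involution.

The theorem derives the Hardy classes from the relation (\ref{int}), in which no analyticity is assumed. A Hardy intertwiner maps $\Phi^0_-$ onto $\Phi^1_+$. Since the orthogonal complement of its graph is $H^2_+(\cN)$, its adjoint maps $\Phi^1_-$ onto $\Phi^0_+$. The Schwartz condition is also fixed by $T$. The subspaces $V(t)\cG$ form the spectral resolution of a time operator $\tau$, and for finite multiplicity the Schwartz functions are the smooth vectors of the Nelson operator $K^2+\tau^2$.

Resonances enter through the usual Lax--Phillips states. For $z=E_R-i\Gamma/2$ with $E_R,\Gamma>0$ and a unit vector $v\in\cN$, let
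\[
\psi_z(E)=\sqrt{\Gamma/2\pi}\;\frac{v}{E-z}\in H^2_+(\cN).
\]
For $t\geq0$ we have $(e^{-iEt}-e^{-izt})/(E-z)\in H^2_-$. Hence $P^\perp V(t)\psi_z=e^{-izt}\psi_z$ and $p_{\psi_z}(t)=1-e^{-\Gamma t}$. The Gamow vector is thus a normalized state of the doubled system. The negative-energy tail of its Breit--Wigner distribution lies in the regime $r=1$ and has weight $\pi^{-1}\arctan(\Gamma/2E_R)$.

\section{Arrows without an Exact Intertwiner}

For $H\geq0$, a gap in $[0,\infty)$ forces $\beta\geq1/2$, while a complete arrow with $\beta=0$ requires Lebesgue spectrum. One might expect every arrow with small backflow to lie near one of those in Theorem \ref{class}. This is false.

\begin{theorem}\label{sing}
For every $\varepsilon>0$ there is a doubled system (\ref{V}) whose Hamiltonian has purely singular continuous spectrum $[0,\infty)$ and which has a complete arrow with $\beta\leq\varepsilon$. This system has no nonzero intertwiner.
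\end{theorem}

The construction uses singular homeomorphisms of small distortion and their extensions to a half-plane, both going back to Beurling and Ahlfors (1956) and Carleson (1967). The letter $C$ denotes constants independent of $\delta$, $t$, $x$ and $y$.

\begin{proof}
\emph{A singular homeomorphism.} Fix $0<\delta\leq1/20$ and put $a_k=\delta/\sqrt k$. Let
\[
\rho_k(x)=\prod_{j\leq k}(1+a_j\cos n_jx),\qquad\rho_0=1,\quad n_1=1,\quad y_1=\infty .
\]
For $k\geq2$, first choose $0<y_k<\min(y_{k-1},1/k)$ so that $\log\rho_{k-1}$ varies by at most $a_k$ on intervals of length $2y_k$. Then choose an integer $n_k\geq3n_{k-1}$ so large that
\[
\left|\log\frac{\int_I\rho_k}{\int_I\rho_{k-1}}\right|\leq2^{-k}a_k\qquad\text{for all bounded intervals with }|I|\geq y_k .
\]
This is possible because $\rho_{k-1}$ is a positive trigonometric polynomial, so that $\int_I\rho_{k-1}\cos nx\,dx=O(1/n)$ uniformly in $I$.

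The measures $\rho_k\,dx$ converge weakly to an even periodic Riesz product $\mu$. It has no atoms, and it is singular because $\sum a_k^2=\infty$ (Zygmund 1959, ch.\ V, \S7). If $y_{k+1}\leq y<y_k$, each of the intervals $[x-y,x]$ and $[x,x+y]$ has $\mu$-measure $y\rho_{k-1}(x)$ up to a factor between $e^{-4a_k}$ and $e^{4a_k}$. Here the variation of $\rho_{k-1}$ contributes $a_k$ to the exponent, the $k$th factor contributes $2a_k$, and all later factors together contribute $a_k$.

Thus $g(x)=\int_0^xd\mu$ is an odd increasing homeomorphism of $\bR$. With $\Delta(x,y)=g(x+y)-g(x-y)$ it satisfies
\begin{align}
|g(x+y)+g(x-y)-2g(x)|&\leq\omega(y)\,\Delta(x,y),\label{sym}\\
\tfrac32\,\Delta(x,y)\leq\Delta(x,2y)&\leq3\,\Delta(x,y),\label{dbl}
\end{align}
where $\omega=4a_k$ on $[y_{k+1},y_k)$. The function $\omega$ is nondecreasing, is at most $4\delta$, and tends to $0$ as $y\to0$.

\emph{The system.} Let $K$ be multiplication by $g$ on $L^2(\bR,dx)$, with regimes $x>0$ and $x<0$. Let $H=|K|$ and $Rf(x)=\overline{f(-x)}$. Then $H$ has spectrum $[0,\infty)$ and no eigenvalues. Since $g'=0$ almost everywhere, $g$ maps a set of full measure to a null set, so the spectrum is singular. By Theorem \ref{class}(b) there is no nonzero intertwiner.

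Let $P$ project onto $H^2_-$ in the variable $x$. Taking complex conjugates,
\begin{equation}\label{hankel}
\|P^\perp V(t)P\|=\sup\left|\int_\bR e^{itg}h_1h_2\,dx\right|,
\end{equation}
where $h_1$ and $h_2$ range over unit vectors of $H^2_+$. By density they may be taken rational.

\emph{The estimate.} Fix a smooth odd function $\chi$, supported in $\frac12\leq|s|\leq1$, with $s\chi(s)\geq0$ and $\int s\chi(s)\,ds=1$. Extend $g$ continuously to the upper half-plane by
\[
G(x+iy)=\int g(x+ys)\,(s+i)\,\chi(s)\,ds .
\]
By (\ref{dbl}), $\operatorname{Im}G\geq\Delta(x,y/2)/2\geq\Delta(x,y)/6$. Since $(1+is)(s+i)=i(1+s^2)$,
\[
2\bar\partial G=(\partial_x+i\partial_y)G=-\frac iy\int g(x+ys)\,\big[(1+s^2)\chi(s)\big]'\,ds .
\]
The kernel on the right is even and has integral zero. So (\ref{sym}) gives $|\bar\partial G|\leq C\omega(y)\Delta(x,y)/y$. For $t>0$ we therefore have
\[
m(t):=\sup_x\int_0^\infty|\bar\partial e^{itG}|\,dy\leq C\sup_x\int_0^\infty\omega(y)\,t\Delta\,e^{-t\Delta/6}\,\frac{dy}y .
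\]

Put $d_j=t\Delta(x,2^j)$. The interval $2^j\leq y\leq2^{j+1}$ contributes at most $C\omega(2^{j+1})\,d_je^{-d_j/6}$. Because $d_{j+1}\geq\frac32d_j$, the sum $\sum_jd_je^{-d_j/6}$ is bounded by an absolute constant. Hence $m(t)\leq C\delta$.

Moreover, $m(t)\to0$ as $t\to\infty$. For any $j_0$, the terms with $j<j_0$ contribute at most $C\omega(2^{j_0})$. The sum of the others tends to zero uniformly in $x$, because $\inf_x\Delta(x,2^{j_0})>0$ by periodicity.

Since $|e^{itG}|\leq1$ and $h_1h_2=O(|z|^{-2})$, Green's formula gives
\[
\int_\bR e^{itg}h_1h_2\,dx=2i\iint_{y>0}h_1h_2\,\bar\partial e^{itG}\,dx\,dy .
\]
By the Hardy--Littlewood maximal theorem, $\sup_{y>0}|h_j(x+iy)|$ has $L^2$ norm at most $C$. The Cauchy--Schwarz inequality then bounds (\ref{hankel}) by $Cm(t)$. So $\beta\leq C\delta\leq\varepsilon$ for small $\delta$, and $\|P^\perp V(t)P\|\to0$ as $t\to\infty$.

\emph{Completeness.} The last limit shows that $P^\perp V(t)\phi\to0$ whenever $\phi\in V(s)\ran P$ for some real $s$. The closed span of these vectors is invariant under all bounded functions of $g$, hence under $L^\infty(\bR)$. It contains the nowhere vanishing function $(x-i)^{-1}$, so it is the whole space. Thus $p_\phi(t)\to1$ for every state. The same argument, applied to the adjoint $PV(-t)P^\perp$, gives $p_\phi(-t)\to0$.
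\end{proof}

\section{Matter and Mind Revisited}

None of these theorems bears on whether the regime $r=1$ really describes anything mental. They determine what the proposal implies once it is expressed by (\ref{V}) and its arrows are represented by projections.

First, the reversed regime has work to do. Without it every arrow has backflow at least $1/2$, and extra copies running in the same direction do not help. With it, the backflow of a scattering system can be reduced to zero.

Second, the regimes cannot be kept apart. Suppose a strictly Cartesian separation is read as a superselection rule, so that all observables commute with $\Sigma$. Then $\kappa=0$ and the second regime brings no improvement. Backflow $\beta<1/2$ requires coherence at least $\sqrt{1-4\beta^2}$, and for a free particle that amount suffices. No interaction term is needed, since $K$ never transfers probability between the regimes.

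Third, the symmetry breaking and the intertwining relation, which Bishop discussed separately, are in the exact case the same thing. Choosing a complete arrow without backflow is choosing a Hardy intertwiner, and that choice fixes all four spaces $\Phi^r_\pm$. Resonance poles play no part in the existence of this structure, which a free particle already has. The theorems do not say what would select one intertwiner from among its unitarily equivalent companions.

\section{Concluding Summary}

For two regimes evolving in opposite directions under a Hamiltonian bounded below, the backflow and coherence of every arrow obey $4\beta^2+\kappa^2\geq1$. Explicit complete arrows attain the entire boundary curve. At the end $\beta=0$, the complete arrows are the graphs of the intertwining operators whose existence Bishop suggested. These operators are unbounded, they are unique up to unitaries commuting with the Hamiltonian, and their domains are the Hardy classes that the RHS theory takes as a postulate. For a positive Hamiltonian they require Lebesgue spectrum on the whole half-line. Arbitrarily good arrows, by contrast, can occur with no absolutely continuous spectrum at all.

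\section{References}

\noindent A. Beurling and L. Ahlfors, \textit{Acta Math.}, \textbf{96} (1956) 125.

\noindent R. C. Bishop, ``Resonances, Unstable Systems and Irreversibility: Matter Meets Mind,'' arXiv preprint, (June 2005).

\noindent A. Bohm, \textit{Phys. Rev. A}, \textbf{51} (1995) 1758.

\noindent A. Bohm and M. Gadella, \textit{Dirac Kets, Gamow Vectors and Gel'fand Triplets}, Springer, Berlin, (1989).

\noindent A. Bohm and S. Wickramasekara, \textit{Found. Phys.}, \textbf{27} (1997) 969.

\noindent H.-J. Borchers, \textit{Commun. Math. Phys.}, \textbf{143} (1992) 315.

\noindent A. J. Bracken and G. F. Melloy, \textit{J. Phys. A}, \textbf{27} (1994) 2197.

\noindent L. Carleson, \textit{J. Analyse Math.}, \textbf{19} (1967) 1.

\noindent J. B. Garnett, \textit{Bounded Analytic Functions}, Academic Press, New York, (1981).

\noindent P. R. Halmos, \textit{Trans. Amer. Math. Soc.}, \textbf{144} (1969) 381.

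\noindent P. Lax and R. Phillips, \textit{Scattering Theory}, Academic Press, New York, (1967).

\noindent R. Longo and E. Witten, \textit{Commun. Math. Phys.}, \textbf{303} (2011) 213; arXiv:1004.0616.

\noindent E. Mourre, \textit{Commun. Math. Phys.}, \textbf{68} (1979) 91.

\noindent P. A. Perry, \textit{Duke Math. J.}, \textbf{47} (1980) 187.

\noindent O. C. Stoica, ``Exact Quantum Time Compatible with Positive Energy,'' arXiv:2607.01296, (2026).

\noindent Y. Strauss, \textit{J. Math. Phys.}, \textbf{51} (2010) 022104; arXiv:0909.4434.

\noindent Y. Strauss, J. Silman, S. Machnes and L. P. Horwitz, ``Study of a Self-adjoint Operator Indicating the Direction of Time within Standard Quantum Mechanics,'' arXiv:1101.3969, (2011).

\noindent W. G. Unruh and R. M. Wald, \textit{Phys. Rev. D}, \textbf{40} (1989) 2598.

\noindent C. van Winter, \textit{Trans. Amer. Math. Soc.}, \textbf{162} (1971) 103.

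\noindent E. Wigner, in \textit{Group Theoretical Concepts and Methods in Elementary Particle Physics}, F. G\"ursey (ed.), Gordon and Breach, New York, (1964).

\noindent A. Zygmund, \textit{Trigonometric Series}, 2nd ed., Cambridge University Press, Cambridge, (1959).

\end{document}
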